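\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Cup products and relative Brauer groups of surfaces}
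\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Over a global field with a primitive $p$-th root of unity, Efrat and Matzri showed that a class of $H^2(F,\dbZ/p)$ which is split by $F(a_1^{1/p},\ldots,a_r^{1/p})$ has the form $\sum(a_i)\cup(x_i)$.
We prove that this fails over function fields of complex surfaces, for every pair $(p,r)$ except those for which it holds over all fields.
The offending classes are unramified and have index $p$.
We also show that one surface detects all the non-negligible degree $2$ cohomology of a given finite group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime number, and all fields contain a primitive $p$-th root of unity.
For a field $F$ with absolute Galois group $G_F$ we write $H^i(F)=H^i(G_F,\dbZ/p)$, and we identify $H^2(F)$ with the $p$-torsion subgroup ${}_p\Br(F)$ of the Brauer group.
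Given $a_1,\ldots,a_r\in F^\times$, the field $L=F(a_1^{1/p},\ldots,a_r^{1/p})$ splits every element of Tignol's group
\[
\Dec(L/F)=(a_1)\cup H^1(F)+\cdots+(a_r)\cup H^1(F).
\]
In the terminology of Efrat and Matzri \cite{EM15}, the \textsl{cup product--restriction property} holds for $L/F$ if $L$ splits no other element of $H^2(F)$, that is, if the group
\[
\Ob(L/F)={}_p\Br(L/F)/\Dec(L/F)
\]
is trivial. This is known to be so when:
\begin{enumerate}
\item[(i)] $r=1$, by the theory of cyclic algebras;
\item[(ii)] $p=r=2$ \cite[Cor.\ 2.8]{Ti81};
\item[(iii)] $F$ is a global field (\cite{EM15}; for $p=2$, \cite[Cor.\ 3.18]{ELTW83}).
\end{enumerate}
Counterexamples over other fields come from the theory of indecomposable division algebras. They are due to Amitsur, Rowen and Tignol \cite{ART79} for $p=2$, $r=3$, and to Tignol \cite{Ti87} and McKinnie \cite{McK11} for $p$ odd, $r=2$.

The property was introduced in \cite{EM15} as a restriction on absolute Galois groups which explains the vanishing of triple Massey products.
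That vanishing was later proved for all fields \cite{Ma14}, \cite{EM17}, \cite{MT16}.
Defined Massey products of all lengths $\geq3$ vanish over number fields \cite{HW23}, but for $p$ odd there are counterexamples of length $4$ over complex function fields in $2p$ variables \cite{MTT26}.
It is therefore natural to ask how far beyond global fields such restrictions extend.

The first test case is the function field of a surface over an algebraically closed field.
Like a totally imaginary number field, it has cohomological dimension $2$, and in characteristic $0$ index and exponent agree in its Brauer group \cite{dJ04}.
In particular it carries no division algebra of exponent $p$ and index $p^2$, which is the kind of algebra used in the counterexamples for odd $p$.
We show that the property nevertheless fails for such fields, in all cases except (i) and (ii).

\begin{mainthm}
Let $r\geq2$ with $(p,r)\neq(2,2)$. Let $k$ be a field and $d$ an integer such that either $d\geq3$, or $d=2$ and $\operatorname{char}k=0$.
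\begin{enumerate}
\item[(1)]
Suppose that $k$ is algebraically closed, and let $m\geq1$.
There exist a smooth projective $k$-variety $X$ of dimension $d$, a connected \'etale $(\dbZ/p)^r$-cover $Y\to X$, and classes $\alpha_1,\ldots,\alpha_m\in{}_p\Br(X)$ which are split by $k(Y)$ and are linearly independent in $\Ob(k(Y)/k(X))$.
\item[(2)]
Every finitely generated extension of $k$ of transcendence degree $d$ has a finite extension $F$ such that the cup product--restriction property fails for some $(\dbZ/p)^r$-extension of $F$.
\end{enumerate}
\end{mainthm}

By Tsen's theorem, $d=2$ is the least possible dimension. Thus a finitely generated extension of $\dbC$ and all its finite extensions have the cup product--restriction property if and only if the transcendence degree is at most $1$.
We know of no earlier counterexample over the function field of a surface over an algebraically closed field.
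For $p=2$ we deduce that the Witt kernel of a triquadratic extension of such a field need not be generated by the evident binary forms (\S\ref{section p=2}).

The proof has two parts.
In \S\ref{section obstruction} we give an elementary obstruction to membership in $\Dec(L/F)$, based on the module $I/I^3$, where $I$ is the augmentation ideal of $\dbF_p[\Gal(L/F)]$.
It does not use the earlier counterexamples.
In \S\ref{section function fields} we realize this obstruction on Godeaux--Serre varieties by means of a Noether--Lefschetz theorem.
The resulting surfaces have the following universal property, which is proved in \S\ref{section embedding}.

\begin{thmA}
Let $k$ be an algebraically closed field of characteristic $0$, and $\Gamma$ a finite group.
There is a smooth projective surface $X$ over $k$ with a connected \'etale $\Gamma$-cover such that, for every finite $\Gamma$-module $B$ and every $z\in H^2(\Gamma,B)$, the following are equivalent:
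\begin{enumerate}
\item[(a)] the inflation of $z$ to $H^2(G_{k(X)},B)$ is zero;
\item[(b)] $\rho^*z=0$ for every field $K\supseteq k$ and every continuous homomorphism $\rho\colon G_K\to\Gamma$.
\end{enumerate}
\end{thmA}

Classes as in (b) are called negligible, after Serre. In degree $2$ they were determined by Merkurjev and Scavia \cite{MS}, using linear representations of $\Gamma$ where we use a surface.
Studying a multiplicative group through its permutation module of divisors is a familiar method in the theory of generic crossed products; see \cite{Sa99} and \cite{McK11}.
Orbits of prime divisors are also counted in \cite{MTT26}.

We should say what is not proved here.
We do not decide whether the property holds for $\dbC(x,y)$ itself, for surfaces in positive characteristic, or, when $p$ is odd, for curves over number fields.
Our results also leave open the main structural conjectures of the subject, such as Positselski's Koszulity conjecture and Bogomolov's freeness conjecture.

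\section{Preliminaries on relative Brauer groups}

Let $L=F(a_1^{1/p},\ldots,a_r^{1/p})$ have degree $p^r$ over $F$, and put $G=\Gal(L/F)$.
We identify $\Br(L/F)$ with $H^2(G,L^\times)$.
View the Kummer class $(a_i)$ as a character $G\to\dbZ/p$, and let $n_i(g)\in\{0,\ldots,p-1\}$ represent its value at $g$. Put
\begin{equation}
\label{carry}
\varepsilon_i(g,g')=\frac{n_i(g)+n_i(g')-n_i(gg')}p\in\{0,1\}.
\end{equation}
Up to sign, $(a_i)\cup(x)$ is the class of the cocycle $x^{\varepsilon_i(g,g')}$ \cite[Ch.\ XIV, \S\S1--2]{Se79}.
Hence $\Dec(L/F)$ consists of the classes of the cocycles
\begin{equation}
\label{dec cocycles}
(g,g')\mapsto\prod_{i=1}^rx_i^{\varepsilon_i(g,g')},\qquad x_1,\ldots,x_r\in F^\times.
\end{equation}

\begin{lem}
\label{transfer}
If $F'/F$ has finite degree prime to $p$, then $[LF':F']=p^r$, and the map $\Ob(L/F)\to\Ob(LF'/F')$ is injective.
\end{lem}
\begin{proof}
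The first assertion is clear.
Suppose that $\alpha\in{}_p\Br(L/F)$ restricts to $\sum(a_i)\cup(x_i)$ with $x_i\in(F')^\times$.
By the projection formula,
\[
[F':F]\alpha=\sum_i(a_i)\cup(N_{F'/F}x_i),
\]
so $\alpha\in\Dec(L/F)$.
\end{proof}

By a \textsl{permutation $G$-module} we mean a free abelian group, possibly of infinite rank, with a basis permuted by $G$.

\section{An obstruction to decomposition}
\label{section obstruction}

In this section $G=(\dbZ/p)^r$, where $r\geq2$ and $(p,r)\neq(2,2)$.
Let $I$ be the augmentation ideal of $\dbF_p[G]$. Fix $m\geq1$ and set
\[
M=(I/I^3)^m.
\]
The hypothesis on $(p,r)$ is used only in the next lemma.

\begin{lem}
\label{invariants}
If $H\leq G$ has index at most $p$, then $M^H\subseteq IM$.
\end{lem}
\begin{proof}
We may assume that $m=1$.
The map $g\mapsto g-1$ identifies $G$ with $I/I^2$, and the graded ring $\bigoplus_jI^j/I^{j+1}$ is $\dbF_p[t_1,\ldots,t_r]/(t_1^p,\ldots,t_r^p)$.
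Suppose that an element of $M^H$ has nonzero image $v$ in $I/I^2$.
Then $v\cdot(h-1)=0$ in $I^2/I^3$ for all $h\in H$.

If $p$ is odd, then $I^2/I^3$ is the symmetric square of $I/I^2$, so $H=1$. This contradicts $r\geq2$.
If $p=2$, then $I^2/I^3$ is the exterior square of $I/I^2$, so $H$ lies in the line spanned by $v$. This contradicts $r\geq3$.
\end{proof}

Let $A=\Hom(M,\mu_p)$ with its natural $G$-action, and let
\[
\Gamma=A\rtimes G.
\]
We identify $M$ with $\Hom(A,\mu_p)$.
Consider a Galois extension $E/F$ with group $\Gamma$, and put $L=E^A$, so that $\Gal(L/F)=G$.
The subgroup $G$ of $\Gamma$ acts on
\[
\calK=\{h\in E^\times\mid h^p\in L\}.
\]
Kummer theory gives an exact sequence of $G$-modules
\begin{equation}
\label{Kummer}
1\to L^\times\to\calK\xrightarrow{\ \kappa\ }M\to0,\qquad\kappa(h)(a)=a(h)/h.
\end{equation}
For a $1$-cocycle $u\colon G\to M$, let $\alpha_u\in H^2(G,L^\times)=\Br(L/F)$ be its image under the connecting homomorphism.
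Explicitly, if $h_g\in\calK$ are chosen with $\kappa(h_g)=u(g)$, then $\alpha_u$ is the class of
\begin{equation}
\label{cocycle}
c(g,g')=h_g\cdot g(h_{g'})\cdot h_{gg'}^{-1}.
\end{equation}
The map $u\mapsto\alpha_u$ is additive.

\begin{lem}
\label{inflated}
The class $\alpha_u$ lies in the image of $H^2(\Gamma,\mu_p)\to\Br(F)$. In particular, $p\alpha_u=0$.
\end{lem}
\begin{proof}
Define a $1$-cochain $\tilde h\colon\Gamma\to E^\times$ by $\tilde h(ag)=h_g$ for $a\in A$ and $g\in G$.
Since $\kappa(g(h_{g'}))=gu(g')$, its coboundary is
\[
(\partial\tilde h)(ag,a'g')=c(g,g')\cdot\bigl(gu(g')\bigr)(a).
\]
The last factor lies in $\mu_p$. So the inflation of $c$ to $\Gamma$ is cohomologous, as a cocycle with values in $E^\times$, to a cocycle with values in $\mu_p$.
\end{proof}

\begin{prop}
\label{obstruction}
Suppose that $\kappa$ factors as
\[
\calK\xrightarrow{\ D\ }P\xrightarrow{\ \theta\ }M,
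\]
where $P$ is a permutation $G$-module and $D,\theta$ are $G$-homomorphisms.
If $\alpha_u\in\Dec(L/F)$, then $u(g)\in IM$ for all $g\in G$.
\end{prop}
\begin{proof}
By assumption, the cocycle (\ref{cocycle}) differs from one of the form (\ref{dec cocycles}) by the coboundary of a cochain $G\to L^\times$.
We absorb this cochain into the $h_g$, which does not change $\kappa(h_g)$.
Writing $D_g=D(h_g)$, we obtain
\begin{equation}
\label{divisor equation}
D_g+gD_{g'}-D_{gg'}=\sum_{i=1}^r\varepsilon_i(g,g')D(x_i).
\end{equation}

Let $O$ be a $G$-orbit in the permuted basis of $P$.
As $x_i\in F^\times$, the element $D(x_i)$ is $G$-invariant, so it has the same coefficient $c_i$ at all members of $O$.
Let $d_O(g)$ be the sum of the coefficients of $D_g$ at the members of $O$.
Summing the coefficients in (\ref{divisor equation}) over $O$ gives
\[
d_O(g)+d_O(g')-d_O(gg')=|O|\sum_ic_i\varepsilon_i(g,g').
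\]
By (\ref{carry}), the function $g\mapsto d_O(g)-\frac{|O|}p\sum_ic_in_i(g)$ is then a homomorphism $G\to\dbQ$, so it vanishes.
We conclude that
\begin{equation}
\label{large orbits}
p\mid d_O(g)\quad\text{whenever }|O|\geq p^2.
\end{equation}

Choose a member $e_O$ of each orbit $O$.
Since $G$ acts trivially on $M/IM$,
\[
u(g)=\theta(D_g)\equiv\sum_Od_O(g)\,\theta(e_O)\pmod{IM}.
\]
The terms with $|O|\geq p^2$ vanish by (\ref{large orbits}), because $pM=0$.
If $|O|\leq p$, then $\theta(e_O)$ is fixed by a subgroup of index at most $p$, so it lies in $IM$ by Lemma \ref{invariants}.
Hence $u(g)\in IM$.
\end{proof}

\begin{cor}
\label{independent}
Under the hypothesis of Proposition \ref{obstruction}, there are $1$-cocycles $u_1,\ldots,u_m\colon G\to M$ such that $\alpha_{u_1},\ldots,\alpha_{u_m}$ are linearly independent in $\Ob(L/F)$.
\end{cor}
\begin{proof}
Let $u_j(g)$ have $j$-th coordinate $g-1$ and all other coordinates $0$.
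This is a cocycle, since $gg'-1=(g-1)+g(g'-1)$.
If $u$ is a nontrivial $\dbF_p$-linear combination of the $u_j$, then $u(g)\notin IM$ for every $g\neq1$.
Now apply Lemma \ref{inflated} and Proposition \ref{obstruction}.
\end{proof}

\begin{exam}
Let $V$ be a faithful representation of $\Gamma$ over a field $k$, and take $E=k(V)$ and $F=E^\Gamma$.
Let $P$ be the group of $A$-invariant divisors on the affine space $V$.
Each of them is the divisor of a rational function, unique up to a constant, on which $A$ acts through a character.
This defines $\theta\colon P\to M$ with $\theta\circ\dv=\kappa$.
By Corollary \ref{independent}, the cup product--restriction property fails for $k(V)^A/k(V)^\Gamma$.
This recovers the existence of counterexamples, in every characteristic $\neq p$.
\end{exam}

\section{Function fields}
\label{section function fields}

We now replace the affine space in the last example by a variety of small dimension.
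We use the following three results.

\begin{enumerate}
\item[(GL)]
The Picard group of a smooth complete intersection of dimension $\geq3$ in a projective space is generated by $\calO(1)$ \cite[Exp.\ XII, Cor.\ 3.7]{SGA2}.
\item[(NL)]
Let $W$ be a smooth complex projective threefold, and $f\colon W\to\dbP^n$ a morphism such that $f^*\calO(1)$ is ample and $(f_*\omega_W)(1)$ is globally generated.
Then $\Pic(W)\to\Pic(f^{-1}(H))$ is an isomorphism for a very general hyperplane $H$ \cite[Th.\ 1]{RS09}.
\item[(Sp)]
In a smooth proper family over an irreducible $\bar\dbQ$-variety, the fiber over some $\bar\dbQ$-point has the same Picard number as the geometric generic fiber (\cite{An96}, \cite[Th.\ 1.1]{MP12}).
\end{enumerate}

\begin{prop}
\label{Godeaux-Serre}
Let $\Gamma$ be a finite group and $k$ an algebraically closed field.
Let $d\geq3$, or let $d=2$ and $\operatorname{char}k=0$.
There exist a representation $V$ of $\Gamma$ over $k$ and a smooth connected $\Gamma$-stable closed subvariety $\tilde X\subseteq\dbP(V)$ of dimension $d$, such that $\Gamma$ acts freely on $\tilde X$ and $\Pic(\tilde X)=\dbZ\cdot\calO(1)$.
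\end{prop}
\begin{proof}
Suppose first that $d\geq3$. We follow the construction of Serre \cite[\S20]{Se58}.
Let $V$ be the sum of $d+2$ copies of the regular representation.
No element $\gamma\neq1$ acts on the regular representation as a scalar.
Hence the locus $\Sigma\subseteq\dbP(V)$ of points with nontrivial stabilizer has codimension greater than $d$.

The invariant forms of a suitable degree embed $\dbP(V)/\Gamma$ in a projective space.
Away from the image of $\Sigma$, this quotient is smooth and the quotient map is \'etale.
By Bertini's theorem, a general linear section of dimension $d$ is smooth and misses the image of $\Sigma$.
Its inverse image $\tilde X$ is a smooth complete intersection in $\dbP(V)$, hence connected, and $\Gamma$ acts freely on it.
The assertion on $\Pic(\tilde X)$ is (GL).

Now let $d=2$. The case $d=3$ over $\bar\dbQ$ gives a threefold $W\subseteq\dbP(V)$.
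Compose the embedding of $W/\Gamma$ with a Veronese embedding, and let $f\colon W\to\dbP^n$ be the resulting finite morphism.
If the Veronese embedding has large degree, then $(f_*\omega_W)(1)$ is globally generated.
For hyperplanes $H$ transversal to $W/\Gamma$, the surfaces $f^{-1}(H)$ form a smooth family of complete intersections in $\dbP(V)$, each with a free action of $\Gamma$.
By (GL) and (NL), a very general complex member of this family has Picard number $1$, and hence so does the geometric generic member.
By (Sp), some member $\tilde X$ defined over $\bar\dbQ$ has Picard number $1$.

By the Lefschetz hyperplane theorem, $\tilde X(\dbC)$ is simply connected, and the map $H_2(\tilde X(\dbC),\dbZ)\to H_2(\dbP(V)(\dbC),\dbZ)$ is surjective.
So $\Pic(\tilde X_\dbC)$ is torsion-free and equal to the N\'eron--Severi group, and $\calO(1)$ is primitive in it.
Thus it is generated by $\calO(1)$.
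The Picard variety of $\tilde X$ is trivial, and the N\'eron--Severi group does not change under extensions of algebraically closed fields.
Therefore $\tilde X_k$ is as required.
\end{proof}

For such a variety $\tilde X$, let $\calS$ be the group, under tensor product, of all nonzero rational sections of the bundles $\calO(n)$, $n\in\dbZ$.
It contains $k(\tilde X)^\times$.
The action of $\Gamma$ on $V$ linearizes $\calO(1)$, so $\Gamma$ acts on $\calS$.
Since $\Pic(\tilde X)$ is freely generated by $\calO(1)$, there is an exact sequence of $\Gamma$-modules
\begin{equation}
\label{sections}
1\to k^\times\to\calS\xrightarrow{\ \dv\ }\Div(\tilde X)\to0.
\end{equation}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $\Gamma=A\rtimes G$ be as in \S\ref{section obstruction}, and $\tilde X$ as in Proposition \ref{Godeaux-Serre}.
Put $Y=\tilde X/A$ and $X=\tilde X/\Gamma$.
These are smooth projective varieties, and $Y\to X$ is an \'etale $G$-cover.
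Let $E,L,F$ be the function fields of $\tilde X,Y,X$, respectively.

The group $P=\Div(\tilde X)^A$ is a permutation $G$-module, with basis the sums over the $A$-orbits of prime divisors.
Given $\Delta\in P$, use (\ref{sections}) to choose $s\in\calS$ with $\dv(s)=\Delta$.
For $a\in A$ the quotient $a(s)/s$ lies in $k^\times$, and it does not depend on the choice of $s$.
Thus
\[
\theta(\Delta)\colon a\mapsto a(s)/s
\]
is a character of $A$, that is, an element of $M$.
The map $\theta\colon P\to M$ is additive. It is $G$-equivariant, because
\[
\theta(g\Delta)(a)=\frac{a(gs)}{gs}=g\Bigl(\frac{(g^{-1}ag)(s)}s\Bigr)=\theta(\Delta)(g^{-1}ag).
\]
For $h\in\calK$ we have $\dv(h)\in P$ and $\theta(\dv(h))=\kappa(h)$.

Corollary \ref{independent} now gives $m$ classes in ${}_p\Br(L/F)$ which are linearly independent in $\Ob(L/F)$.
By Lemma \ref{inflated} they come from $H^2(\Gamma,\mu_p)$.
As $\tilde X\to X$ is an \'etale $\Gamma$-cover, the map $H^2(\Gamma,\mu_p)\to\Br(F)$ factors through $H^2_{\text{\'et}}(X,\mu_p)$.
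So these classes lie in ${}_p\Br(X)$.
\end{proof}

\begin{lem}
\label{projection}
A function field $K$ in $d\geq1$ variables over an algebraically closed field $k$ has finite degree prime to $p$ over some subfield $k(t_1,\ldots,t_d)$.
\end{lem}
\begin{proof}
Write $K$ as the function field of an integral hypersurface in $\dbP^{d+1}$, of degree $e$, say.
Projection from a point off the hypersurface has degree $e$.
If $p\mid e$, then $e\geq2$, and projection from a smooth point of the hypersurface has degree $e-1$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Let $F_0$ be the given extension of $k$, and let $K=F_0\bar k$ be its compositum with an algebraic closure of $k$.
Take $X$, $Y$ and $\alpha=\alpha_1$ as in part (1) over $\bar k$, and write $\bar k(Y)=\bar k(X)(a_1^{1/p},\ldots,a_r^{1/p})$.

Choose a purely transcendental subfield $K_0\subseteq K$ as in Lemma \ref{projection}, and a $\bar k$-embedding of $K_0$ in $\bar k(X)$.
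The algebra $K\otimes_{K_0}\bar k(X)$ has dimension prime to $p$ over $\bar k(X)$.
Hence one of its residue fields $K'$ has degree prime to $p$ over $\bar k(X)$.
By Lemma \ref{transfer}, the field $L'=K'(a_1^{1/p},\ldots,a_r^{1/p})$ has degree $p^r$ over $K'$, and $\alpha_{K'}\notin\Dec(L'/K')$.

The field $K'$ is algebraic over $F_0$, and Galois cohomology commutes with directed unions of fields.
So there is a finite subextension $F/F_0$ which contains the $a_i$, and a class in $H^2(F)$ which restricts to $\alpha_{K'}$ and is split by $L=F(a_1^{1/p},\ldots,a_r^{1/p})$.
This class is not in $\Dec(L/F)$, since its restriction is not in $\Dec(L'/K')$.
\end{proof}

\begin{rem}
\label{index}
Let $d=2$ in part (1), and put $F=k(X)$.
By de Jong's theorem \cite{dJ04}, each $\alpha_j$ is the class of a division algebra of degree $p$.
Moreover, $\alpha_j$ splits over the henselization of $F$ at every nontrivial valuation which is trivial on $k$.
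Indeed, it is unramified there, and the residue field has trivial Brauer group by Tsen's theorem.
The proof for global fields in \cite{EM15} assembles a decomposition from local invariants, whereas the obstruction found here is invisible locally.
\end{rem}

\section{The case $p=2$}
\label{section p=2}

Let $W(F)$ be the Witt ring of $F$, and let $L=F(\sqrt{a_1},\ldots,\sqrt{a_r})$.
The kernel of $W(F)\to W(L)$ contains the binary forms $\langle1,-a_i\rangle$.
Whether they generate it is one of the questions studied in \cite{ELTW83}.

\begin{cor}
Let $k$ be an algebraically closed field of characteristic $0$.
There exist a function field $F$ in two variables over $k$, an extension $L=F(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ of degree $8$, and a $2$-fold Pfister form $q$ over $F$, such that $q_L$ is hyperbolic but
\[
q\notin\langle1,-a_1\rangle W(F)+\langle1,-a_2\rangle W(F)+\langle1,-a_3\rangle W(F).
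\]
\end{cor}
\begin{proof}
Apply part (1) of the Main Theorem with $p=2$, $r=3$ and $d=2$.
By Remark \ref{index}, $\alpha_1$ is the class of a quaternion algebra. Let $q$ be its norm form.
Since $L$ splits $\alpha_1$, the form $q_L$ is hyperbolic.

Suppose that $q=\sum_i\langle1,-a_i\rangle\varphi_i$ in $W(F)$.
Comparing signed discriminants shows that $\prod_ia_i^{\dim\varphi_i}$ is a square, so every $\varphi_i$ has even dimension.
Let $x_i$ be the signed discriminant of $\varphi_i$.
Taking Clifford invariants gives $\alpha_1=\sum_i(a_i)\cup(x_i)\in\Dec(L/F)$, a contradiction.
\end{proof}

\section{Negligible classes and embedding problems}
\label{section embedding}

The sequence (\ref{sections}) makes the surface $X$ generic for all questions about degree $2$ classes of $\Gamma$.
In this section $k$ is algebraically closed of characteristic $0$, $\Gamma$ is any finite group, and $\tilde X$ is a surface as in Proposition \ref{Godeaux-Serre}.
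We put $X=\tilde X/\Gamma$ and $E=k(\tilde X)$.

\begin{lem}
\label{specialization}
Let $K\supseteq k$ be a field with algebraic closure $\bar K$, and let $G_K$ act on $\calS$ through a continuous homomorphism $\rho\colon G_K\to\Gamma$.
There is a $G_K$-homomorphism $\lambda\colon\calS\to\bar K^\times$ which is the identity on $k^\times$.
\end{lem}
\begin{proof}
In each $G_K$-orbit of prime divisors of $\tilde X$ choose a member $\Delta$, and choose $s_\Delta\in\calS$ with divisor $\Delta$.
The stabilizer $U_\Delta\leq G_K$ of $\Delta$ is open, and it acts on $s_\Delta$ through a continuous character $\psi_\Delta\colon U_\Delta\to k^\times$.
By Hilbert's Theorem 90 there is $y_\Delta\in\bar K^\times$ with $\sigma(y_\Delta)=\psi_\Delta(\sigma)y_\Delta$ for all $\sigma\in U_\Delta$.

By (\ref{sections}), $\calS$ is the direct product of $k^\times$ and the free abelian group on the elements $\sigma(s_\Delta)$, where $\Delta$ runs over the chosen divisors and $\sigma$ over representatives of $G_K/U_\Delta$.
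Define $\lambda$ to be the identity on $k^\times$, and set $\lambda(\sigma(s_\Delta))=\sigma(y_\Delta)$.
This map is equivariant, because $U_\Delta$ acts on $s_\Delta$ and on $y_\Delta$ through the same character.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (b) implies (a).
For the converse, choose an exact sequence of $\Gamma$-modules
\[
0\to R\to R_0\to\Hom(B,k^\times)\to0,
\]
where $R_0$ is a free $\dbZ[\Gamma]$-module of finite rank.
For every algebraically closed field $\Omega\supseteq k$ it yields an exact sequence
\[
1\to B\to\Hom(R_0,\Omega^\times)\to\Hom(R,\Omega^\times)\to1.
\]
For $\Omega=k$ the middle term is a coinduced $\Gamma$-module.
Hence $z$ is the image, under the connecting homomorphism, of a cocycle $w\colon\Gamma\to\Hom(R,k^\times)$.

Let $\rho\colon G_K\to\Gamma$ be as in (b), and take $\Omega=\bar K$.
As $R_0$ is a permutation $G_K$-module, Shapiro's lemma and Hilbert's Theorem 90 give $H^1(G_K,\Hom(R_0,\bar K^\times))=0$.
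Therefore
\begin{equation}
\label{criterion}
\rho^*z=0\iff w\circ\rho\text{ is a coboundary in }\Hom(R,\bar K^\times).
\end{equation}

Assume (a), and apply (\ref{criterion}) to the field $k(X)$.
Since inflation is injective on $H^1$, there is $\varphi\in\Hom(R,E^\times)$ with $w(\gamma)=\gamma(\varphi)/\varphi$ for all $\gamma\in\Gamma$.
Now let $K$ and $\rho$ be arbitrary, and take $\lambda$ as in Lemma \ref{specialization}.
Recall that $E^\times\subseteq\calS$.
As $\lambda$ is equivariant and fixes $k^\times$, the cocycle $w\circ\rho$ is the coboundary of $\lambda\circ\varphi\in\Hom(R,\bar K^\times)$.
By (\ref{criterion}), $\rho^*z=0$.
\end{proof}

Applying Theorem A to the class of a group extension, we obtain:

\begin{cor}
Let $\tilde\Gamma\to\Gamma$ be an epimorphism of finite groups with abelian kernel.
If the homomorphism $G_{k(X)}\to\Gamma$ lifts to $\tilde\Gamma$, then so does every continuous homomorphism $G_K\to\Gamma$, for every field $K\supseteq k$.
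\end{cor}

\end{document}
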